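\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\p}{\partial}
\newcommand{\we}{\wedge}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Monge--Amp\`ere equations in 3D with Einstein--Weyl conformal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, up to contact transformations, the non-degenerate Monge--Amp\`ere equations in 3D whose characteristic conformal structure is Einstein--Weyl on every solution, that is, which have a dispersionless Lax pair. The coefficients may depend arbitrarily on the independent variables, the unknown function and its gradient. Every such equation can be made quasilinear. If it is not linearly degenerate, it belongs to one of 48 translationally invariant families of hypergeometric type, or is equivalent to a single exceptional equation. If it is linearly degenerate, it is governed by a solution of the Gibbons--Tsarev system, or is one of five equations of dKP type, or is a semilinear wave equation on a fixed Einstein--Weyl background.
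\end{abstract}

\section{Introduction}

Let $u$ be a function of three independent variables $x=(x^1,x^2,x^3)$, also written $(x,y,t)$. We study equations
\begin{equation}\label{F}
F(x,u,Du,D^2u)=0
\end{equation}
of Monge--Amp\`ere type: $F$ is a linear combination of minors of the Hessian of $u$, with coefficients depending on $(x,u,Du)$. All quasilinear equations are of this type. Our aim is to find all the integrable ones. Everything below is holomorphic and local, near a generic point.

\subsection{Formulation of the problem and the main results}\label{sec:form}

We assume that the symbol of \eqref{F} is a non-degenerate quadratic form, so that it defines a conformal structure $[g]$ on each solution. The equation has the \emph{EW property} if there is a covector $\omega$, depending on a finite jet of $u$, such that $(g,\omega)$ is Einstein--Weyl on every solution. This integrability test was proposed in \cite{FK}. It is equivalent to the existence of a non-trivial dispersionless Lax pair \cite{CK}.

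Berjawi, Ferapontov, Kruglikov and Novikov \cite{B4} proved that in 4D a Lax pair forces the Monge--Amp\`ere property. In 3D it does not, and in \cite{B3} they divided the problem in two. For equations that are not of Monge--Amp\`ere type they conjectured that all dependence on $(x,u,Du)$ can be removed; that case is not considered here. For Monge--Amp\`ere equations they noted that such rigidity fails, and they classified several special subclasses. Yet this is the class containing the dKP, Boyer--Finley and Veronese web equations. Systematic results about it assume that the coefficients depend on $Du$ only \cite{BFT,OS,FM} or on $u$ only \cite{FHZ}. We settle it in general.

\begin{theorem}\label{T1}
A non-degenerate Monge--Amp\`ere equation in 3D has the EW property if and only if it is contact equivalent to one of the following:
\begin{itemize}
\item[\rm I.] an equation $g^{ij}(Du)u_{ij}=0$ of hypergeometric type (Section \ref{sec:hyp});
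\item[\rm II.] the exceptional equation
\begin{equation}\label{exc}
u_{xy}=t\,(e^{u_t/t})_t-e^{u_t/t};
\end{equation}
\item[\rm III.] an equation of Gibbons--Tsarev type (Section \ref{sec:GT});
\item[\rm IV.] one of the five equations of dKP type in Table 1 (Section \ref{sec:dKP});
\item[\rm V.] an equation $g^{ij}(x)u_{ij}=h(x,u,Du)$, where $[g]$ admits an Einstein--Weyl structure and $h$ is arbitrary.
\end{itemize}
Equations from different classes are not contact equivalent.
\end{theorem}

The first step is a general form of a fact observed in \cite{B3} for the Dunajski--Tod equation.

\begin{theorem}\label{T2}
A non-degenerate Monge--Amp\`ere equation in 3D with the EW property is contact equivalent to a quasilinear equation $g^{ij}(x,u,Du)u_{ij}=h(x,u,Du)$.
\end{theorem}

For a quasilinear equation, restrict the cubic form $\xi_i\xi_j\xi_k\,\p g^{ij}/\p u_k$ to the conic $g^{ij}\xi_i\xi_j=0$. The result is a binary sextic $Q$. We call the equation \emph{linearly degenerate} if $Q\equiv0$, and \emph{genuinely nonlinear} otherwise. Classes I and II are the genuinely nonlinear ones. For them, rigidity does hold, with exactly one exception.

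\begin{theorem}\label{T3}
Let a genuinely nonlinear equation have the EW property. Then each root of $Q$ carries a triple of constant contact invariants $(m_i,k_i,s_i)$, where $m_i$ is the multiplicity, $k_i$ is an integer, $s_i\in\C$, and
\begin{equation}\label{data}
0\le k_i<m_i,\qquad \textstyle\sum m_i=6,\qquad \sum s_i=-4 .
\end{equation}
The equation is contact equivalent either to \eqref{exc} or to an open piece of the hypergeometric equation attached to these triples. Every collection \eqref{data} occurs.
\end{theorem}

The number of possible collections of pairs $(m_i,k_i)$ is the coefficient of $q^6$ in $\prod_m(1-q^m)^{-m}$. Thus class I consists of 48 families.

\medskip\noindent{\bf Remark 1.}
Many members of the list are known. The generic equation of class I was found in \cite{BFT}, and was parametrised by hypergeometric functions in \cite{OS}. After the change $t\to t^2$ and a shift and rescaling of $u$, equation \eqref{exc} becomes $u_{tt}=t^{-3/2}e^{u_t}u_{xy}$, which appears in \cite[Table 1]{B3}. Class III contains the Veronese web equation \cite{Zak} and its deformations \cite{KP}. Class IV was obtained in \cite{FHZ}; see also \cite{Cal,FK}. The main point of Theorem \ref{T1} is that the list is complete. Classes III and V contain arbitrary functions, and we do not reduce them to pairwise inequivalent normal forms.

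\medskip\noindent{\bf Remark 2.}
The proof uses no computer algebra. For $Q\not\equiv0$ we show that the Lax pair is the kernel of a canonical closed 2-form with singularities at the roots of $Q$, and we recover the coordinates $(x,u)$ from its cohomology class. Describing integrable equations by such forms, with local coordinates at marked points, goes back to Krichever \cite{Kri}; see also \cite{OS}.

\subsection{The Monge--Amp\`ere property}\label{sec:MA}

Let $N$ be the seven-dimensional space of 1-jets, with contact form $\theta$. Solutions are Legendrian submanifolds $M\subset N$. We use two published facts.
\begin{itemize}
\item Freezing the 1-jet in an equation with the EW property gives an integrable equation of Hirota type \cite{B3}.
\item A non-degenerate integrable symplectic Monge--Amp\`ere equation in 3D is linearisable by a linear symplectic transformation \cite{FHK}.
\end{itemize}
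So at each point of $N$ our equation is equivalent to the wave equation. Hence there is a coframe $\theta,e_j,\bar\pi_j$, $j=0,1,2$, with $d\theta\equiv\sum\bar\pi_j\we e_j$ mod $\theta$, in which the tangent spaces of solutions are $\bar\pi_j=\sum_k\bar c_{j+k}e_k$ with $\bar c_0,\dots,\bar c_4$ free. The bundle $\ker(\theta,e_0,e_1,e_2)$ is determined by the equation, and we call its vectors \emph{vertical}.

Put $P=N\times\PP^1$. Let $\lambda$ be an affine coordinate on $\PP^1$ and let a prime denote $\p_\lambda$. Define
\begin{gather*}
e=e_0+\lambda e_1+\lambda^2e_2,\qquad e^1=e',\qquad e^2=\tfrac12e'',\\
\pi_0=\bar\pi_0,\qquad \pi_1=\bar\pi_1-\lambda\bar\pi_0,\qquad \pi_2=\bar\pi_2-2\lambda\bar\pi_1+\lambda^2\bar\pi_0,\qquad
\varpi_j=\pi_j\we e^1+\pi_{j+1}\we e^2 .
\end{gather*}
The characteristic covectors are $e(\mu)=e+\tau e^1+\tau^2e^2$, where $\tau=\mu-\lambda$. We have $d\theta\equiv\pi_0\we e+\varpi_1$ mod $\theta$. The equation is the vanishing of $\Psi=e\we\varpi_0$, and $\Psi$ is independent of $\lambda$ modulo $(\theta,d\theta)$. On solutions,
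\begin{equation}\label{c}
\pi_j=c_je+c_{j+1}e^1+c_{j+2}e^2,\qquad \varpi_0=e\we\phi,\qquad \phi:=c_0e^1+c_1e^2,\qquad \phi'=c_0e^2 .
\end{equation}
For each $\lambda$, the numbers $c_0,\dots,c_4$ are free coordinates on the 2-jets of solutions. We may rescale $e$, and change $\lambda$ by M\"obius transformations with coefficients depending on the point of $N$.

\begin{lemma}\label{alg}
\begin{itemize}
\item[\rm(a)] A 2-form in $e^1,e^2,\pi_0,\pi_1,\pi_2$ that vanishes whenever $\pi_j=c_{j+1}e^1+c_{j+2}e^2$ is a combination of $\varpi_0,\varpi_1$. The same holds if a further form $\pi_{-1}$, and with it $\varpi_{-1}$, is adjoined.
\item[\rm(b)] For 1-forms $a,b$ in $e^1,e^2,\pi_0,\pi_1,\pi_2$, we have $\varpi_0\we a+\varpi_1\we b=0$ if and only if $(a,b)$ is a multiple of $(e^1,e^2)$.
\item[\rm(c)] A 2-form on $P$ vanishing on $M\times\PP^1$ for all solutions $M$ lies in the ideal $(\theta,d\theta)$. A 3-form with this property is a multiple of $\Psi$ modulo $(\theta,d\theta)$.
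\item[\rm(d)] Let $\alpha_i$ be 1-forms with $d\alpha_i\equiv0$ mod $(\alpha,\theta,d\theta)$, and let $d\theta$ have rank at least $4$ on $\ker(\alpha,\theta)$. Then the system $\alpha$ becomes Frobenius after adding multiples of $\theta$. If $\Omega$ is a 1-form or a 2-form on $P$ with $d\Omega\equiv0$ mod $(\theta,d\theta)$, then exactly one closed form is congruent to $\Omega$ modulo $\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
The quadrics $c_{j+1}c_{k+2}-c_{j+2}c_{k+1}$, $j<k$, are linearly independent. So a form as in (a) has no terms $\pi_j\we\pi_k$. The rest of (a), part (b) and the first claim of (c) follow by comparing coefficients. The second claim of (c) says that a combination of minors of a symmetric matrix $(a_{jk})$ that vanishes for $a_{11}=a_{02}$ is a constant multiple of $a_{11}-a_{02}$.

In (d), first add multiples of $\theta$ to remove the terms containing $d\theta$. What remains of the differential has the form $\theta\we b$. Differentiating once more gives $d\theta\we b\equiv0$. This forces $b\equiv0$, since multiplication by $d\theta$ is injective on 1-forms in rank $4$ and on 2-forms in rank $6$. The same fact gives uniqueness.
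\end{proof}

Statement (b) concerns a bundle map of constant rank, so it also holds modulo any function.

\subsection{Einstein--Weyl geometry and Lax pairs}\label{sec:Lax}

We use the standard description of Einstein--Weyl structures \cite{Car,Hit,CK}. Such a structure on $(M,[g])$ is the same as a 1-form $A$ on $M$, quadratic in $\lambda$ and taken modulo $e$, for which the forms $e$ and $\hat\eta=d\lambda-A$ define a Frobenius system on $M\times\PP^1$. Their common kernel is the \emph{Lax plane}. Its basis $L_1,L_2$ dual to $e^1,e^2$ is the Lax pair. For any representative $A$ there are 1-forms $\gamma,\varsigma$ with
\begin{equation}\label{lax}
de=\hat\eta\we e^1+\gamma\we e,\qquad d\hat\eta=A'\we\hat\eta+e\we\varsigma,\qquad
de^1=2\hat\eta\we e^2+(\gamma-A')\we e^1+\gamma'\we e .
\end{equation}
The last formula is the $\lambda$-derivative of the first. With $\Omega_0=e\we\hat\eta$ we obtain
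\begin{equation}\label{lax2}
d\Omega_0=(\gamma+A')\we\Omega_0,\qquad d(e\we e^1)\equiv(2\gamma-A')\we e\we e^1 \mod\hat\eta .
\end{equation}

Conversely, let $B$ be a 2-form on $M$, quartic in $\lambda$, with $e\we B=0$. A dimension count shows that $B=-A\we e$ with $A$ quadratic. Hence a closed decomposable form proportional to $d\lambda\we e+B$ defines an Einstein--Weyl structure.

\section{Examples and classification results}

Here we construct classes I, III and IV and check that they have the EW property. For class V this is obvious. For class II it is shown in Section \ref{sec:twist}.

\subsection{Equations of hypergeometric type}\label{sec:hyp}

Fix triples \eqref{data}. Consider distinct points $\lambda_i\in\C$ with local coordinates $z_i$ vanishing at $\lambda_i$ and given modulo $z_i^{m_i}$. Such configurations form a six-dimensional manifold on which the M\"obius group acts locally freely. Let $\cM$ be a local three-dimensional slice. On $\cM\times\PP^1$ put
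$$
Q=\prod(\lambda-\lambda_i)^{m_i},\qquad \Phi=\prod(\lambda-\lambda_i)^{s_i}\exp\,[z_i^{-k_i}]_- ,
$$
where $[\ ]_-$ is the principal part at $\lambda_i$. Note that $\lambda^4\Phi\to1$ at infinity.

Call a differential form $\Phi\,(d\lambda\we r+b)$ \emph{admissible} if
\begin{itemize}
\item $r$ and $b$ are forms on the base, polynomial in $\lambda$ of degrees at most $4$ and $5$;
\item near each $\lambda_i$, the form $d\lambda\we r+b$ lies in the ideal $(z_i^{m_i},dz_i)$.
\end{itemize}
The second condition prescribes $b$ modulo $Q$, so every $r$ extends to exactly one admissible form. Since $k_i<m_i$, the differential of an admissible form is admissible. Thus $d$ induces a flat connection on the bundle of quartics $r$ over $\cM$, and the closed admissible 1-forms make up a five-dimensional space. Their residues at $\lambda=\infty$ are constant. Let $\vartheta_0,\dots,\vartheta_3$ be a basis of those with zero residue. On $N=\C^4\times\cM$ define
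\begin{equation}\label{model}
\Omega=\sum\vartheta_a\we dx^a=\Phi\,(d\lambda\we r+b),\qquad \theta=\sum p_a\,dx^a:=\text{the coefficient of $\lambda^4$ in $r$}.
\end{equation}
When all $m_i=1$, this is a version of the construction of \cite{OS}.

\begin{proposition}\label{Phyp}
The form $\theta$ is a contact form. The condition that $\Omega\we\Omega$ vanish on $M\times\PP^1$ is a non-degenerate equation $g^{ij}(Du)u_{ij}=0$ for Legendrian submanifolds $M$. It has the EW property, and its sextic is $Q$.
\end{proposition}

\begin{proof}
As the residue vanishes, $r$ is quadratic in $\lambda$ modulo $\theta$, with independent coefficients. As $\Omega$ is closed, the coefficient of $\lambda^5$ in $b$ is $d\theta$.

A tangent vector $v$ to $\cM$ defines $\xi_v\in\C[\lambda]/(Q)$, equal to $(vz_i)/z_i'$ at $\lambda_i$. These elements form a complement to the quadratics, and $\iota_vb\equiv\xi_vr$ mod $Q$. Hence $\iota_vd\theta=\sum_i\Res_{\lambda_i}(\xi_vr/Q)\,d\lambda$. The residue pairing on $\C[\lambda]/(Q)$ is non-degenerate, and the quadratics are their own orthogonal complement. So $\theta$ is a contact form. Legendrian submanifolds are therefore hypersurfaces $x^0=u(x^1,x^2,x^3)$, and $Du$ is a coordinate system on $\cM$.

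On a Legendrian submanifold $\deg r\le2$ and $\deg b\le4$. By admissibility, $r\we b$ is divisible by $Q$. So $r\we b$ is $Q$ times a 3-form independent of $\lambda$, and $\Omega\we\Omega=0$ is a single equation, linear and homogeneous in $D^2u$.

To find its symbol, let $v(\mu)$ correspond to $\xi=Q(\mu)/(\mu-\lambda)$ modulo quadratics. On the contact distribution, and up to a quadratic multiple of $r$,
$$
\iota_{v(\mu)}b=\frac{Q(\mu)r(\lambda)-Q(\lambda)r(\mu)}{\mu-\lambda},\qquad \iota_{v(\mu)}d\theta=r(\mu).
$$
It follows that on the Hessian $r(\mu)\odot r(\nu)$ the form $r\we b$ is a non-zero multiple of $Q(\lambda)(\mu-\nu)^2$. Thus the equation is non-degenerate, with characteristic conic $r(\mu)$.

On solutions $\Omega$ is closed and decomposable, which gives the EW property with $b=-A\we r$. On the Hessian $r(\mu)^2$ the formula above gives $A\equiv-Q(\mu)r(\mu)/(\mu-\lambda)$, up to multiples of $r(\mu)$ regular at $\lambda=\mu$ and multiples of $r(\lambda)$. By \eqref{ell} below, the sextic is $Q$.
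\end{proof}

For example, the potential dKP equation $u_{xt}-u_xu_{xx}=u_{yy}$ has the single triple $(6,0,-4)$. The equation $u_{xy}=(e^{u_t})_t$ has two triples $(3,0,-2)$.

\subsection{Equations of Gibbons--Tsarev type}\label{sec:GT}

Let $X$ be a four-dimensional manifold, $J$ a field of cyclic operators on $X$ with Nijenhuis torsion $N_J$, and $w$ a function, such that
\begin{equation}\label{GT}
N_J=dw\we\Id,\qquad d(J^*dw)=0 .
\end{equation}
Here $(dw\we\Id)(a,b)=dw(a)b-dw(b)a$. The equation of class III is the following condition on a hypersurface $M=\{U=0\}$, with $dU$ a cyclic covector:
\begin{equation}\label{GTeq}
dU\we J^*dU\we d(J^*dU)=0\quad\text{along }M .
\end{equation}

For $J=\operatorname{diag}(\lambda_1,\dots,\lambda_4)$ in suitable coordinates, \eqref{GT} is the Gibbons--Tsarev system \cite{GT},
$$
\p_i\lambda_j=\frac{w_i}{\lambda_i-\lambda_j},\qquad w_{ij}=\frac{2w_iw_j}{(\lambda_i-\lambda_j)^2}\qquad(i\ne j);
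$$
see \cite{ALPG} for non-diagonal versions of this system. Equation \eqref{GTeq} then reads
$$
\sum_{i<j,\ k<l}\epsilon_{ijkl}\,(\lambda_i-\lambda_j)(\lambda_k-\lambda_l)\,U_kU_l\Bigl(U_{ij}-\frac{w_iU_j+w_jU_i}{(\lambda_i-\lambda_j)^2}\Bigr)=0 .
$$
For constant $w$, the operator $J$ is a Nijenhuis operator, and we recover the equations of \cite{Zak,KP}.

For arbitrary $J$ and $w$, and a closed 1-form $\theta$ on $X$, put $\Theta=(\lambda-J^*)^{-1}\theta$ and $R=-(\lambda-J^*)^{-1}dw$. Expanding $d\Theta((\lambda-J)a,(\lambda-J)b)$ by the definition of $N_J$ gives
\begin{equation}\label{key}
(\lambda-J)^*\bigl(d_X\Theta+R\we\Theta'\bigr)=d(J^*\theta)-\Theta\circ(N_J-dw\we\Id).
\end{equation}

\begin{proposition}
Equation \eqref{GTeq} is non-degenerate and has the EW property.
\end{proposition}

\begin{proof}
Take $\theta=dU$. The symbol is $\theta\we J^*\theta\we\xi\we J^*\xi$. It is non-zero and vanishes on the non-degenerate conic $e=\det(\lambda-J)\,\Theta$ mod $\theta$.

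By \eqref{key}, applied with $-dw$ in place of $\theta$, the form $\alpha=d\lambda-R$ is Frobenius. By \eqref{key} again, $\Theta\we\alpha\we d\Theta=0$ on $M\times\PP^1$ is equivalent to \eqref{GTeq}. Finally, $dw$ is a cubic polynomial in $J^*$ applied to $\theta$. So $R$ is quadratic in $\lambda$ modulo $\Theta$, as required in Section \ref{sec:Lax}.
\end{proof}

\subsection{Equations of dKP type}\label{sec:dKP}

Take a partition $\sum j_i=4$, and points of $\PP^1$ with local coordinates $z_i$ given modulo $z_i^{j_i}$. Up to M\"obius transformations, such a configuration has one parameter $v$. Consider the three-dimensional space of rational differentials with poles of order at most $j_i$. Choose a basis whose principal parts in the coordinates $z_i$ do not depend on $v$, and let $\Sigma_a$ be primitives of the basis elements. Put $\Sigma=\Sigma_1dx+\Sigma_2dy+\Sigma_3dt$.

\begin{center}
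{\footnotesize Table 1: Equations of dKP type}\\[4pt]
{\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}
\hline
Partition & $\Sigma$ & Equation\\
\hline
$4$ & $\lambda\,dx+\frac12\lambda^2dy+(\frac13\lambda^3+v\lambda)\,dt$ & $v_{yy}=(v_t-vv_x)_x$\\
$3,1$ & $\lambda\,dx+\frac12\lambda^2dy+\log(\lambda-v)\,dt$ & $v_{xx}=(v_y-vv_x)_t$\\
$2,2$ & $\lambda\,dx-\lambda^{-1}e^vdy+\log\lambda\,dt$ & $v_{xy}=(e^v)_{tt}$\\
$2,1,1$ & $\lambda\,dx+\log\lambda\,dy+\log(\lambda-v)\,dt$ & $v_{yt}=\p_x(\p_t-\p_y)\log v$\\
$1,1,1,1$ & $\log\lambda\,dx+\log(\lambda-1)\,dy+\log(\lambda-v)\,dt$ & $\p_y(\p_t-\p_x)\log v=\p_x(\p_t-\p_y)\log(1-v)$\\
\hline
\end{tabular}}
\end{center}

Now let $v$ be a function of $(x,y,t)$. There is exactly one 2-form $B$, independent of $\lambda$, for which $d\Sigma+B$ is decomposable. It is found from $\Sigma'\we B=dv\we\Sigma'\we\p_v\Sigma$. The last column of Table 1 is the equation $dB=0$. So $d\Sigma+B$ gives a Lax pair, and the characteristic conic is $\Sigma'$.

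\section{Proofs of the main results}

\subsection{The structure equations}

A function of the $n$-jet of a solution is said to have order at most $n$. The $n$-jets over a fixed $(n-1)$-jet form an affine space, whose directions are spanned by the tensors $e(\mu)^n$. Let $\sigma_n$ denote the derivative in the direction $e(\mu)^n$. There are affine coordinates $c_0,\dots,c_{2n}$ in which $\sigma_n=\sum\tau^j\p_j$, where $\p_j=\p/\p c_j$. For $n=2$ they are the coordinates in \eqref{c}. If $h$ has order at most $n$, then $\sigma_{n+1}(dh)=\sigma_n(h)\,e(\mu)$.

\begin{lemma}\label{affine}
Suppose that $de$ and $A\equiv A_1e^1+A_2e^2$ mod $e$ have order at most $n$, where $n\ge1$. Then
$$
A\equiv A^0+\sum_{j=0}^{2n-1}K_j\,(c_je^1+c_{j+1}e^2)\mod e,
$$
where $A^0$ and $K_j$ have lower order.
\end{lemma}

\begin{proof}
Applying $\sigma_{n+1}$ to $e\we\hat\eta\we d\hat\eta=0$ gives $e\we e(\mu)\we\sigma_nA=0$, that is, $\sigma_nA_2=\tau\sigma_nA_1$. Thus $\p_0A_2=0$, $\p_{j+1}A_2=\p_jA_1$ and $\p_{2n}A_1=0$. It follows that the Hessian $(\p_i\p_jA_1)$ is a Hankel matrix with zero first row and zero last column. So it vanishes.
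\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{lax}, $e\we d_Me=A_2\,e\we e^1\we e^2$, so $A_2$ has order at most $2$. For $n\ge3$ this forces all $K_j$ in Lemma \ref{affine} to vanish. Hence $A$ has order at most $2$, and $A_2$ is affine in $c$.

A term $\pi_j\we\pi_k$ of $de$ contributes $c_{j+1}c_{k+2}-c_{j+2}c_{k+1}$ to $A_2$, and these quadrics are independent. So $de$ has no such terms, for any $\lambda$. Therefore the vertical bundle is integrable. Its leaves are Legendrian, and in contact coordinates $(x,u,p)$ in which they are the fibres of $(x,u)$, the equation is quasilinear.
\end{proof}

From now on, $X$ is the space of the variables $(x,u)$. Apply Lemma \ref{affine} with $n=2$, and put $K=\sum K_j\tau^j$ and $Q=-K_0$. Since $\tau K=\sigma_2A_2$ is a quartic in $\lambda$ and in $\mu$, the polynomial $K(\lambda,\mu)$ has bidegree $(3,3)$. We have
\begin{equation}\label{ell}
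\sigma_2A\equiv\ell\,e(\mu)\mod e,\qquad \ell=K/\tau=\frac{Q(\mu)}{\lambda-\mu}+O(1)\quad\text{as }\lambda\to\mu ,
\end{equation}
and $Q$ is a binary sextic.

Put $\eta=d\lambda-A^0-K_1\pi_0-K_2\pi_1-K_3\pi_2$, a 1-form on $P$. We may take
\begin{equation}\label{Om}
\hat\eta=\eta+Q\phi,\qquad \Omega_0=e\we\eta+Q\varpi_0 .
\end{equation}
Thus $\Omega_0$ is the restriction of a 2-form on $P$, which is unique modulo $(\theta,d\theta)$. By \eqref{lax} and Lemma \ref{alg}(a), there are a function $S$ and a 1-form $\nu$ without $d\lambda$, both polynomial in $\lambda$, with
\begin{equation}\label{de}
de\equiv\eta\we e^1-Q\,\pi_0\we e^2+S\varpi_0+\nu\we e\mod(\theta,d\theta).
\end{equation}
Here $-Q$ and $S$ are the coefficients of $\pi_0\we e^2$ and $\pi_1\we e^2$ in $de$, so they do not depend on $\omega$. The vertical vector dual to $\pi_0$ is proportional to $\xi_k\p/\p u_k$ with $\xi=e$. Hence $Q$ agrees, up to a factor, with the sextic of Section \ref{sec:form}.

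Substituting \eqref{c} and \eqref{Om} into \eqref{de}, we find on solutions
\begin{equation}\label{gam}
\gamma=\nu+Qc_0e^2-S\phi,\qquad A'=-\eta'-Qc_0e^2-Q'\phi .
\end{equation}
Note that $\eta(L_2)=-Qc_1$ and $\pi_j(L_2)=c_{j+2}$. So the value on $L_2$ of a 1-form on $P$ never involves $c_0$, and it does not involve $c_1$ if $Q\equiv0$. We write
$$
\Delta=\ker(\theta,e),\qquad \Delta_0=\ker(\theta,e,\eta).
$$

\subsection{The flat connection}

In this subsection $Q\not\equiv0$, and $\lambda=\infty$ is not a root of $Q$.

\begin{lemma}\label{beta}
The Lax pair is unique. There is a unique closed meromorphic 1-form $\beta$ on $P$ such that $d\Omega_0=\beta\we\Omega_0$ on all solutions. For finite $\lambda$, it is holomorphic where $Q\ne0$, its restriction to $\Delta_0$ is holomorphic everywhere, and $\beta(\p_\lambda)=(Q'+S)/Q$.
\end{lemma}

\begin{proof}
A second Lax pair has the same $A_2$, hence the same $K$. So it is given by $\hat\eta+ye^1$ for a function $y$ on $P$. By \eqref{lax}, its Frobenius condition is $L_2y+y(\gamma-2A')(L_2)+2y^2=0$. By \eqref{gam}, the coefficient of $c_0$ here is $3Qy$. So $y=0$.

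On Lax planes $\phi=-\eta/Q$. By \eqref{lax2} and \eqref{gam}, the form
\begin{equation}\label{betaf}
\beta=\nu-\eta'+\frac{Q'+S}{Q}\,\eta
\end{equation}
satisfies $d\Omega_0=\beta\we\Omega_0$ on solutions. The Lax planes span $\Delta$, so the only freedom is to add multiples of $e$ and $\theta$ to $\beta$.

Since $d\beta\we\Omega_0=0$, the form $d\beta$ vanishes on all Lax planes. With $\pi_{-1}=-\eta/Q$, these are the planes of Lemma \ref{alg}(a). On $\Delta$, the forms $de,\Omega_0,d\theta$ are a basis of the span of $\varpi_{-1},\varpi_0,\varpi_1$. So there is exactly one choice of the multiples for which
$$
d\beta=\kappa\,\Omega_0+e\we b+\theta\we a .
$$

The form $\kappa\Omega_0+e\we b$ is closed on solutions. Multiplying its differential by $e$ gives $b(L_2)=0$ for all $c$, so $b\equiv b_1e^1$ mod $(e,\theta)$. Reducing its differential modulo $\hat\eta$ gives $L_2b_1+b_1(2\gamma-A')(L_2)=0$. The coefficient of $c_0$ is $3Qb_1$, so $b_1=0$.

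Suppose that $\kappa\ne0$. Then $\kappa\Omega_0$ is closed on solutions, so $\beta+d\log\kappa$ vanishes on the Lax planes and hence on $\Delta$. This makes $d\beta|_\Delta$ a combination of $de$ and $d\theta$, a contradiction. Thus $d\beta=\theta\we a$, and $d\beta=0$ by Lemma \ref{alg}(d).
\end{proof}

Define a multivalued function $\Phi$ by $d\Phi=-\Phi\beta$. The form $\Omega_0$ takes values in $\cO(4)$. So the uniqueness of $\beta$, applied in the coordinate $1/\lambda$, shows that $\lambda^4\Phi$ is a holomorphic unit at infinity.

Let $Z\subset P$ be the graph of a root of $Q$ of multiplicity $m$. Since $\beta$ is closed and meromorphic, $Z$ has a defining function $z$ such that
\begin{equation}\label{Phi}
\Phi=z^se^{z^{-k}}\times\text{unit},
\end{equation}
with constants $s$ and $k\ge0$. The formula for $\beta(\p_\lambda)$ gives $k<m$, and the behaviour at infinity gives $\sum s_i=-4$. These are the invariants \eqref{data}. For the equations of Section \ref{sec:hyp}, they are the prescribed triples.

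By Lemma \ref{alg}(c) there is a function $f$, rational in $\lambda$, with
\begin{equation}\label{f}
d\Omega_0-\beta\we\Omega_0\equiv f\Psi \mod(\theta,d\theta).
\end{equation}
Equivalently, $d(\Phi\Omega_0)\equiv C\Psi$ with $C=\Phi f$. Differentiating this and taking the terms with $d\lambda$ shows that \emph{$C$ does not depend on $\lambda$}. Whether $f$ vanishes identically is a contact invariant of the equation. On $\Delta_0$, identity \eqref{f} reads
\begin{equation}\label{Qid}
(dQ-Q\beta)\we\varpi_0+Q\,d\varpi_0\equiv0\mod\varpi_1 .
\end{equation}

\begin{lemma}\label{inv}
At each root of $Q$ we have $dz=O(z^{k+1})$ on $\Delta_0$.
\end{lemma}

\begin{proof}
For $k\ge1$ this holds because $\beta$ is holomorphic on $\Delta_0$. Let $k=0$ and take $z=\lambda-\lambda_i$. By \eqref{Qid} and Lemma \ref{alg}(b), $dz\equiv\rho\,e^1$ mod $z$ on $\Delta_0$. Along $Z$ the Lax planes lie in $\Delta_0$, so $L_2z=0$ and $L_1z=\rho$ there. Suppose that $\rho\ne0$.

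By \eqref{lax}, the line spanned by $e+\zeta\hat\eta$ is preserved by a Lax field $L$ if and only if
\begin{equation}\label{ric}
L\zeta=e^1(L)+\zeta\,(\gamma-A')(L)-\zeta^2\varsigma(L).
\end{equation}
On a solution, the Lax leaves are transversal to $Z$. They meet it in integral curves of $L_2$, along which $\zeta=0$ satisfies \eqref{ric}. Transporting this line along the leaves gives a solution $\zeta=\sum_{j\ge1}\zeta_jz^j$ of \eqref{ric}, with $\zeta_1=1/\rho$. The equation for $L_1$ expresses each $\zeta_j$ as a function of a finite jet of $u$.

Now consider the equation for $L_2$. Its coefficients have order at most $3$, and $L_2z=O(z)$. If $\zeta_j$ were the first coefficient of order $n\ge3$, then applying $\sigma_{n+1}$ to the terms with $z^j$ would give $\sigma_n\zeta_j=0$. So all $\zeta_j$ have order at most $2$.

By \eqref{Om}, $\sigma_3d\hat\eta=Q\,e\we(e^1+\tau e^2)$, so $\sigma_3\varsigma(L_2)=Q\tau$. Applying $\sigma_3$ to the equation for $L_2$ therefore gives
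$$
\tau^2\sigma_2\zeta=-\tau Q\zeta^2 .
$$
Both sides are polynomials in $\tau$. Hence $Q\zeta^2=0$, which is false.
\end{proof}

\subsection{Adapted coordinates}

The next two lemmas apply whenever a closed form $\beta$ with $d\Omega_0=\beta\we\Omega_0$ is given, even if $Q\equiv0$. The functions $\Phi$, $f$ and $C$ are then defined as above. Call $z$ \emph{adapted modulo $z^m$} if $dz=O(z^m)$ on $\Delta_0$.

\begin{lemma}\label{adapt}
Suppose that \eqref{Phi} holds, that $z$ is adapted modulo $z^{k+1}$, and that $Q$ and $f$ are $O(z^m)$ for some $m>k$. Then $z$ can be changed by $O(z^{k+1})$ so that it is adapted modulo $z^m$. Such a change preserves \eqref{Phi}.
\end{lemma}

\begin{proof}
Suppose that $dz=z^j\rho$ on $\Delta_0$, where $k<j<m$. Use $z$ as the coordinate along $\PP^1$, and put $\varphi=z^se^{z^{-k}}$. By \eqref{Om},
$$
\Phi\Omega_0\equiv\varphi\,\bigl(\epsilon\we dz+z^j\rho\we\epsilon+O(z^m)\bigr)\mod\theta ,
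$$
where $\epsilon$ is a unit multiple of $e$. The differential of this form is $\varphi\,O(z^m)$ modulo $(\theta,d\theta)$. Take its terms with $dz$ at order $z^0$, and its terms without $dz$ at order $z^j$. On $Z\cong N$ they give
$$
d\epsilon\equiv\mathrm{const}\cdot\rho\we\epsilon,\qquad d(\rho\we\epsilon)\equiv0\mod(\theta,d\theta).
$$
Hence $d\epsilon\equiv d\rho\equiv0$ mod $(\epsilon,\theta,d\theta)$.

Apply Lemma \ref{alg}(d) to the system $(\epsilon,\rho-dh)$ on $Z\times\C$, where $h$ is the coordinate on $\C$. It yields a function $h$ on $Z$ with $dh\equiv\rho$ mod $(e,\theta)$. Then $z-hz^j$ for $j\ge2$, or $ze^{-h}$ for $j=1$, is adapted modulo $z^{j+1}$. Now use induction on $j$.
\end{proof}

\begin{lemma}\label{five}
Suppose that $1/\Phi$ is a quartic in $\lambda$ that divides $Q$, and that its roots, of multiplicities $j_i$, have defining functions adapted modulo $z_i$. Then there are functions $x,y,t$ on $X$ and $v$ on $N$ with the following property. On every solution $\Phi\Omega_0=d\Sigma+B$, with $\Sigma$ from the row $(j_i)$ of Table 1, and $v$ satisfies the equation in that row.
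\end{lemma}

\begin{proof}
Since $f=C/\Phi$, Lemma \ref{adapt} gives coordinates $z_i$ adapted modulo $z_i^{j_i}$. Let $v$ be the parameter of this configuration. Near each root,
$$
\Phi\Omega_0\equiv\sum_{a<j_i}z_i^{a-j_i}\,dz_i\we\epsilon_{ia}+\text{holomorphic}\mod\theta .
$$
The differential $C\Psi$ has no pole, so $d\epsilon_{ia}\equiv0$ mod $(\theta,d\theta)$. By Lemma \ref{alg}(d), each $\epsilon_{ia}$ is congruent modulo $\theta$ to the differential of a function, and this is a function on $X$.

Up to sign, the four forms $\epsilon_{ia}$ are the coefficients of the principal parts of $\Phi e\,d\lambda$. So the residue theorem is the only relation between them, and we obtain three coordinates $x,y,t$. After a M\"obius transformation, $\Phi\Omega_0$ and $d\Sigma$ have the same polar parts. Their difference is a holomorphic 2-form on $M\times\PP^1$, so it is a form $B$ on $M$. The sum $d\Sigma+B$ is closed and decomposable, as in Section \ref{sec:dKP}.
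\end{proof}

In the coordinates of Lemma \ref{five}, the symbol $g$ depends on $v$ only. Hence, on the characteristic conic,
\begin{equation}\label{Qv}
Q\ \propto\ \Bigl(\xi_k\frac{\p v}{\p u_k}\Bigr)\,\p_vg(\xi,\xi),\qquad \p_vg(\xi,\xi)\not\equiv0 .
\end{equation}

\subsection{The hypergeometric case}\label{sec:untw}

Let $Q\not\equiv0$ and $f\equiv0$. By Lemmas \ref{inv} and \ref{adapt}, there are coordinates $z_i$ adapted modulo $z_i^{m_i}$. After a M\"obius transformation they define a map $N\to\cM$. After rescaling $e$, the function $\Phi$ is the pull-back of the one in Section \ref{sec:hyp}.

By \eqref{Om}, near $\lambda_i$ the form $\Omega_0$ lies in the ideal $(z_i^{m_i},dz_i)$ modulo $\theta$. Near infinity, by Lemma \ref{alg}(c), $\Phi\Omega_0$ is congruent modulo $\theta$ to a holomorphic form plus $\Phi y\,d\theta$, with $y$ meromorphic. Subtracting from $\Omega_0$ a polynomial multiple of $Q\,d\theta$, we may assume that $y=O(\lambda^5)$.

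Let $\Omega$ be the closed form congruent to $\Phi\Omega_0$ modulo $\theta$, given by Lemma \ref{alg}(d). It is obtained by applying $d$ and dividing by $d\theta$, and both operations preserve $\Phi\cdot(z_i^{m_i},dz_i)$. Near infinity it equals $d(\Phi y\theta)$ plus a holomorphic form. So $\Omega$ is admissible over $N$, with zero residue at infinity.

An admissible form is determined by its terms with $d\lambda$. Hence $\Omega=\sum\vartheta_a\we\xi^a$ for 1-forms $\xi^a$ on $N$. Since $\Omega$ and the $\vartheta_a$ are closed, $\xi^a=dx^a$. We obtain a map $N\to\C^4\times\cM$ under which \eqref{model} pulls back to $\Omega$. In particular, $r$ pulls back to $-e$ modulo $\theta$, and the contact form of the model pulls back to a multiple of $\theta$.

This multiple is not zero. Otherwise the map would have isotropic image, hence rank at most $3$, and $\Omega$ could be expressed through $d\lambda,e_0,e_1,e_2$ modulo $\theta$. That contradicts the presence of $Q\varpi_0$ in \eqref{Om}. So the map is a local contact transformation. Finally,
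$$
\Omega\we\Omega\equiv\pm2\Phi^2Q\,d\lambda\we\Psi\mod(\theta,d\theta),
$$
so it takes our equation to that of Proposition \ref{Phyp}.

\subsection{The exceptional case}\label{sec:twist}

Let $Q\not\equiv0$ and $f\not\equiv0$. Then $\Phi=C/f$ is rational in $\lambda$, and all $k_i=0$. The function $f$ grows like $\lambda^4$, and its finite zeros and poles are roots of $Q$.

\begin{lemma}\label{cube}
Up to factors independent of $\lambda$, we have $f=q^2$ and $Q=q^3$ for a quadratic $q$.
\end{lemma}

\begin{proof}
Fix a root $Z=\{z=0\}$, at which $Q$ and $f$ have orders $m$ and $j$. By Lemma \ref{inv}, we can add multiples of $e$ and $\theta$ to $\eta$ so that $\eta$ vanishes on $TZ$. On $\ker\eta$, the form $\beta$ is then holomorphic and $dQ\equiv0$ mod $Q$. So \eqref{f} gives $-e\we d\eta\equiv f\Psi$ mod $(Q,\eta,\theta,d\theta)$. Hence $f$ is holomorphic, and
\begin{equation}\label{deta}
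d\eta\equiv-f\varpi_0+y\,d\theta+e\we b+\eta\we\psi+\theta\we a\mod Q .
\end{equation}
As $d\eta$ vanishes on $TZ$, both $f$ and $b|_{\Delta_0}$ vanish on $Z$. In particular, $f$ is a quartic and $j\ge1$.

Suppose that $m>j$. Differentiate \eqref{deta} and restrict to $\Delta_0$. Using \eqref{de}, we get
$$
d(f\varpi_0)+f\,\psi\we\varpi_0\equiv S\,b\we\varpi_0\mod(Q,\varpi_1).
$$
The right-hand side is $O(z^m)$, because $b=O(z)$ and $S=Q\beta(\p_\lambda)-Q'=O(z^{m-1})$. Divide by $f$ and compare with \eqref{Qid}. By Lemma \ref{alg}(b), the form $d\log(Q/f)-\beta-\psi$ is $O(z^{m-j})$ on those vectors of $\Delta_0$ that project to vertical vectors.

Let $V$ be a vertical field on $N$, and let $\hat V=V+\ell\,\p_\lambda$ be its lift to $\Delta_0$. Evaluating \eqref{deta} on $(\p_\lambda,\hat V)$ gives $\psi(\hat V)\equiv-\ell'$ mod $Q$. Also $\beta=d\log(f/C)$. Therefore
\begin{equation}\label{rho}
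\varrho:=\hat V\log\chi+\ell'=O(z^{m-j}),\qquad\text{where }\chi=CQ/f^2 .
\end{equation}

Now fix a generic $\mu$ and choose $V$ with $\pi_i(V)=\tau^i$. Its lift has $\ell=(K+Q)/\tau$. Replacing this by the function $\ell=K/\tau$ of \eqref{ell} changes $\varrho$ by $O(z^{m-1})$, so \eqref{rho} remains true at every root with $m>j$.

The new field $\hat V$ is holomorphic on $\PP^1\setminus\{\mu\}$, and is tangent to the graph of every root of $Q$. The form $\chi\,d\lambda$ has zeros and poles only at these roots, and $\varrho$ is its logarithmic Lie derivative. So the only pole of $\varrho$ is at $\mu$, and by \eqref{ell}
$$
\varrho=Q(\mu)\Bigl(-\frac1{(\lambda-\mu)^2}+\frac{\chi'(\mu)}{\chi(\mu)}\,\frac1{\lambda-\mu}\Bigr)+\mathrm{const}.
$$
This function has exactly two zeros. Since $\sum(m_i-j_i)=2$, estimate \eqref{rho} forces $m_i\ge j_i$ for all $i$. So $Q=fq$ with $q$ quadratic, and
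$$
\varrho=-\frac{Q(\mu)\,q(\lambda)}{q(\mu)\,(\lambda-\mu)^2}.
$$
Comparing residues gives $\chi'/\chi=-q'/q$. Thus $q\chi=Cq^2/f$ does not depend on $\lambda$.
\end{proof}

Lemma \ref{five} now applies, with partition $(2,2)$ or $(4)$. We write the two equations of Table 1 as $\Box v=D_sY$, where $D_s$ is a total derivative and $\Box=\langle D,D\rangle$:
$$
\begin{array}{llll}
(2,2):& s=t,& \langle\xi,\xi\rangle=\xi_x\xi_y,& Y=D_te^v;\\[2pt]
(4):& s=x,& \langle\xi,\xi\rangle=\xi_y^2,& Y=D_tv-vD_xv .
\end{array}
$$
In both cases $q\propto\xi_s$ and $\p_vg\propto\xi_s^2$. By \eqref{Qv} and Lemma \ref{cube}, $v$ depends on $Du$ through $u_s$ only. Our equation has principal part $u_{xy}-e^vu_{tt}$ or $u_{yy}-u_{xt}+vu_{xx}$, and we solve it for $\Box u$.

The coefficient of $u_{xt}u_{yt}$, respectively $u_{xy}^2$, in $\Box v-D_sY$ shows that $v$ is affine in $u_s$. Take as the new $u$ a first integral of the line field on $X$ defined by $v=0$. Then $v=a(x,y,t,u)\,u_s$. Put $\kappa=a_s/a$. Let $\nabla$ and $\Box_0$ denote the gradient and the operator $\Box$ taken at fixed $u$. Our equation is $\cE=0$, where
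$$
\cE=a\,\Box u-Y+2\langle\nabla a,Du\rangle+a_u\langle Du,Du\rangle-H
$$
for some function $H$ on $N$. Direct differentiation gives
\begin{gather*}
\Box v-D_sY=(D_s-\kappa)\cE+\mathcal R,\\
\mathcal R=D_sH-\kappa(H+Y)-2a\langle\nabla\kappa,Du\rangle-a\kappa_u\langle Du,Du\rangle+u_s\Box_0a .
\end{gather*}
The expression $\mathcal R$ vanishes on solutions and does not contain $\Box u$. So $\mathcal R=0$ identically.

It follows that the conservation law $B$ has characteristic $\pm\kappa$. At fixed $\lambda$, the form $B$ differs by an exact form from $\Phi\Omega_0$, whose characteristic is a non-zero multiple of $C$. Equivalent conservation laws of an equation in Cauchy--Kovalevskaya form have the same characteristic on solutions \cite[Theorem 4.26]{Olv}. So $f\not\equiv0$ is equivalent to $\kappa\ne0$.

\smallskip
\emph{Partition $(4)$.} The second-order terms of $\mathcal R$ give $H=\kappa(au_t-\frac12v^2)+h(x,y,t,u)$. Then $\mathcal R$ is a polynomial in $Du$. The coefficient of $u_t$ gives $\kappa_x=0$, and that of $u_x^2$ gives $\kappa_x=\kappa^2$. So $\kappa=0$, and this case does not occur.

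\smallskip
\emph{Partition $(2,2)$.} The second-order terms give $H=\kappa e^v+h(x,y,t,u)$. What remains is
$$
D_th-\kappa h+(D_t\kappa-\kappa^2)e^{au_t}-a(\kappa_xu_y+\kappa_yu_x+\kappa_uu_xu_y)+a_{xy}u_t=0 .
$$
Hence $\kappa=\kappa(t)$ and $\kappa_t=\kappa^2$. After a shift of $t$ we have $\kappa=-1/t$ and $a=a_0(x,y,u)/t$. Replacing $u$ by $\int a_0\,du$, we get $a=1/t$, and then $h=h_1(x,y)/t$. The term $h_1$ is removed by adding a function of $(x,y)$ to $u$. The result is \eqref{exc}.

Conversely, for \eqref{exc} we have $\mathcal R=0$. So $v=u_t/t$ satisfies $v_{xy}=(e^v)_{tt}$, and the two equations have the same conformal structure. Thus \eqref{exc} has the EW property, with $Q\not\equiv0$ and $f\not\equiv0$. Together with Section \ref{sec:untw} and Proposition \ref{Phyp}, this proves Theorem \ref{T3}.\qed

\subsection{The linearly degenerate case}

Let $Q\equiv0$. Then $\hat\eta=\eta$ is a form on $P$. As $H^1(\PP^1,\cO)=0$, we can modify it by a multiple of $e$ so that $A=d\lambda-\eta$ is a 1-form on $N$, quadratic in $\lambda$. Since $e\we(d_Ne+A\we e^1)\equiv S\Psi$, the function $S$ is a binary quartic. By Lemma \ref{alg}(a), on $\Delta_0$ we have
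$$
de=S\varpi_0-y\,d\theta,\qquad d\eta=T\varpi_0-y_1\,d\theta
$$
for some functions $y,T,y_1$. In particular, $\eta$ is a flat projective connection along the fibres of $N\to X$. We choose $\lambda$ so that $A$ vanishes on vertical vectors.

Differentiate \eqref{de} on $\Delta_0$. By Lemma \ref{alg}(b), $d\eta\we e^1\equiv0$ mod $\varpi_1$, and so $dS\we\varpi_0\equiv0$ mod $(S,\varpi_1)$. Hence the divisor of $S$ does not depend on $p=Du$.

Put $E=e+y\theta$. For vertical $V$ we have $\cL_VE\equiv a(V)E+b(V)\theta$ mod $S$. Also $\cL_V\theta\equiv\pi_1(V)e^1+\pi_2(V)e^2$ mod $(e,\theta)$. Commuting two such derivatives gives $b\we\pi_1\equiv b\we\pi_2\equiv0$ on vertical vectors, so $b\equiv0$. Thus
\begin{equation}\label{E}
\cL_VE\equiv a(V)E\mod S .
\end{equation}

\medskip\noindent{\bf Case $S\not\equiv0$.}
The form $\alpha=\eta+y_1\theta-(T/S)E$ may be used in place of $\eta$, and $d\alpha$ vanishes on $\Delta_0$. Write $d\alpha=e\we b+\alpha\we\psi+\theta\we a$. Differentiating on $\Delta_0$ gives $S\varpi_0\we b\equiv0$ mod $\varpi_1$, so we may take $b=b_1e^1$. Differentiating on a solution, modulo $\alpha$, gives
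$$
L_2b_1+b_1(2\gamma-A'+\psi)(L_2)=0 .
$$
By \eqref{gam}, the coefficient of $c_1$ is $-2Sb_1$. So $b_1=0$, and $\alpha$ is Frobenius by the argument of Lemma \ref{alg}(d).

Vertical vectors lie in $\ker\alpha$. Hence $\alpha=d\lambda-R$, where $R$ is a 1-form on $X$, rational in $\lambda$, and $SR\equiv TE$ mod $S$. Take a first integral of $\alpha$ with a simple pole at a point where $S\ne0$. By a M\"obius transformation with coefficients on $X$, bring it to the form $\lambda+w/\lambda+O(\lambda^{-2})$. Then $R=-dw/\lambda+O(\lambda^{-2})$, and we may take $S$ monic of degree $4$.

Reduce $y$ modulo $S$ to degree at most $3$. Its degree is then exactly $3$. Otherwise $E$ would be quadratic, and \eqref{E} would force $a(V)$ to be independent of $\lambda$. This would give $\cL_VE=a(V)E$, contrary to $S\not\equiv0$.

So $E$ is an isomorphism $T_xX\to\C[\lambda]/(S)$. By \eqref{E}, it is independent of $p$ up to a unit. Multiplication by $\lambda$ therefore defines a field of cyclic operators $J$ on $X$. Comparing leading coefficients shows that $E$ is proportional to $S\,(\lambda-J^*)^{-1}\theta$. It follows that $(\lambda-J^*)R$ has no finite poles, and so $R=-(\lambda-J^*)^{-1}dw$.

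Now apply \eqref{key} with $\theta=dU$, where $U=0$ is a solution. The Frobenius condition for $(E,\alpha)$ says that the right-hand side of \eqref{key} vanishes on the plane $\Pi=\ker(\theta,J^*\theta)$ for all $\lambda$. Letting $\lambda\to\infty$ gives \eqref{GTeq}. Since the covectors $\Theta(\lambda)$ span $T^*X$, we also find that $N_J-dw\we\Id$ vanishes on $\Pi$.

This holds for an open set of covectors $\theta$, and the corresponding planes $\Pi$ span $\Lambda^2TX$. Indeed, suppose that a skew form annihilates all $\theta\we J^*\theta$. Then $J^*$ is self-adjoint for it. So the form vanishes on all pairs $(J^{*a}\theta,J^{*b}\theta)$, and is zero by cyclicity.

Therefore $N_J=dw\we\Id$. By \eqref{key}, the Frobenius condition for $\alpha$ then gives $d(J^*dw)=0$. Every solution of our equation satisfies \eqref{GTeq}. Both are quasilinear second-order equations, so they coincide, and we are in class III.

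Conversely, every equation of class III has $Q\equiv0$, because its form $A$ has order at most $1$. It has $S\not\equiv0$, because varying $\theta$ in the direction $\Theta$ changes $\Theta$ by $(\lambda-J^*)^{-2}\theta$, which is independent of $\theta$ and $\Theta$.

\medskip\noindent{\bf Case $S\equiv0$.}
Now $y$ is a holomorphic section of $\cO(2)$, so $E$ is quadratic. By \eqref{E}, after rescaling it is a form on $X$. Take it as $e$, and choose coordinates $(x,u)$ in which its coefficients annihilate $\p_u$. Then $g=g(x,u)$, and $A$ has order at most $1$.

Apply Lemma \ref{affine} with $n=1$, where now $du=c_0e+c_1e^1+c_2e^2$. As in \eqref{Om} and \eqref{de}, we obtain a quartic $G$ and forms $\eta_X,\nu$ on $X\times\PP^1$ with
$$
\hat\eta=\eta_X+G\,(c_0e^1+c_1e^2),\qquad de=\eta_X\we e^1-G\,du\we e^2+\nu\we e .
$$
If $G\equiv0$, the conformal structure does not depend on $u$, and the equation is of class V.

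Let $G\not\equiv0$. Formulae \eqref{gam} and \eqref{betaf} hold with $(\eta_X,G,0)$ in place of $(\eta,Q,S)$. They give a meromorphic form $\beta$ on $X\times\PP^1$, holomorphic on the Lax planes, such that $d\Omega_0=\beta\we\Omega_0$ and $\beta(\p_\lambda)=G'/G$.

Where $G\ne0$, the form $e$ is a contact form on $X\times\PP^1$, and the Lax planes make up an open set of its Lagrangian planes. Since $d\beta$ vanishes on them, $d\beta\equiv0$ mod $(e,de)$. After adding a multiple of $e$, the form $\beta$ is closed, as in Lemma \ref{alg}(d). Hence $\Phi G$ is a function on $X$. Since $d\log G$ is holomorphic on the Lax planes, the roots of $G$ have defining functions adapted modulo $z_i$.

So Lemma \ref{five} applies. By \eqref{Qv}, $v$ is a function on $X$. It is independent of $x,y,t$, since otherwise we would have $G\equiv0$. In the coordinates $(x,y,t,v)$, our equation is the corresponding row of Table 1.

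\begin{proof}[Proof of Theorem \ref{T1}]
We have shown that an equation with the EW property belongs to one of the five classes, and that each class has this property. The classes are distinguished by the following contact invariant conditions:
$$
\begin{array}{lll}
\text{I: } Q\not\equiv0,\ f\equiv0;\quad& \text{II: } Q\not\equiv0,\ f\not\equiv0;\quad& \text{III: } Q\equiv0,\ S\not\equiv0;\\[2pt]
\text{IV: } Q\equiv S\equiv0,\ G\not\equiv0;\quad& \text{V: } Q\equiv S\equiv G\equiv0.&
\end{array}
$$
So they are disjoint.
\end{proof}

\section{Translational invariance for integrable equations}

It was shown in \cite{B4} that the deformed Veronese web equation
$$
(x^1-x^2)u_3u_{12}+(x^2-x^3)u_1u_{23}+(x^3-x^1)u_2u_{13}=0
$$
is not contact equivalent to any equation free of the independent variables. It belongs to class III, with $w=0$ and $J=\operatorname{diag}(1/x^1,1/x^2,1/x^3,0)$. Among Monge--Amp\`ere equations, this phenomenon is confined to linear degeneracy.

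\begin{proposition}
Consider a non-degenerate Monge--Amp\`ere equation in 3D with the EW property.
\begin{itemize}
\item[\rm(a)] If it is not contact equivalent to a translationally invariant equation, then it belongs to class III or class V.
\item[\rm(b)] If it is genuinely nonlinear, then it is contact equivalent to an equation $g^{ij}(Du)u_{ij}=0$ if and only if it is not contact equivalent to \eqref{exc}.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Equations of classes I and IV are translationally invariant as written. The substitution $t=e^s$, $u=t^2(U+s-\frac12)$ turns \eqref{exc} into
$$
U_{xy}=e^{U_s+2U}(U_{ss}+2U_s+1).
$$

(b) In view of Theorem \ref{T3}, it suffices to show that $f\equiv0$ for a genuinely nonlinear equation $g^{ij}(Du)u_{ij}=0$. Choose $e_j$ and $\bar\pi_j$ to be combinations of the forms $dx^i$ and $du_i$, respectively, with coefficients depending on $Du$ only. Translations and homotheties of $(x,u)$ are symmetries of the equation. By the uniqueness statements of Lemma \ref{beta}, they preserve the Lax pair and $\beta$. So $f$ depends on $\lambda$ and $Du$ only. Under homotheties, the left-hand side of \eqref{f} has degree $1$, while $f\Psi$ has degree $2$. Hence $f\equiv0$.
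\end{proof}

In particular, the 48 families of Section \ref{sec:hyp} exhaust the genuinely nonlinear equations with the EW property in the class studied in \cite{BFT}, including all degenerations of the generic one.

\end{document}
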